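\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
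\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}
\title{Martingale solutions of stochastic hydrodynamic-type equations driven by L\'evy noise in unbounded domains -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of Motyl's theorem on the existence of martingale solutions of hydrodynamic-type equations with L\'evy noise in possibly unbounded 2D and 3D domains. The Faedo-Galerkin approximations, paired with their energies, are tight in a Polish space on which the coefficients are continuous. The noise is kept fixed, and the limit is identified by one maximal inequality. The argument needs no Skorokhod topology, no almost sure representation, no martingale representation and no moments of order higher than two. It also works under weaker assumptions on the noise.
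\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent
Fix $T>0$ and a smooth domain $\ocal\subset\R^d$, $d=2,3$, bounded or not. In a pair of Hilbert spaces $\VV\subset\HH$ of functions on $\ocal$ we study the equation
\begin{align}
u(t)&+\int_0^t\bigl[\acal u(s)+\bcal(u(s))+\rcal u(s)\bigr]\,ds
=u_0+\int_0^tf(s)\,ds+\int_0^tG(s,u(s))\,dW(s)\nonumber\\
&+\int_0^t\!\int_{Y_0}F(s,u(s^-);y)\,\tilde\eta(ds,dy)
+\int_0^t\!\int_{Y\setminus Y_0}F(s,u(s^-);y)\,\eta(ds,dy).\label{E:equation}
\end{align}
It is driven by a cylindrical Wiener process $W$ and a Poisson random measure $\eta$ on an arbitrary measurable space $Y$. The stochastic Navier-Stokes, magneto-hydrodynamic and Boussinesq equations have this form. Motyl's theorem \cite[Theorem 2.3]{Motyl14} states that \eqref{E:equation} has a martingale solution with weakly c\`adl\`ag paths and finite mean energy.

The argument in \cite{Motyl14} estimates moments of order $p>2$ of the Faedo-Galerkin approximations and verifies the Aldous condition. It obtains tightness in a nonmetrizable intersection of four path spaces, passes to almost surely convergent copies, and treats the terms of the equation one by one. We keep the approximations and their energy estimate, and replace the rest by three observations.
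\begin{itemize}
\item \emph{The energy can be made a coordinate.} The pairs $(w,r)$, where $w$ is a path of energy at most $r$, form a closed subset $\zcal$ of $L^1(0,T)^{\N}\times[0,\infty)$. Convergent sequences in this Polish space have bounded energy, so the coefficients are continuous on it. Tightness reduces to an estimate for scalar processes.
\item \emph{The noise need not be moved.} The Prokhorov Theorem yields a limit on $\Omega\times\zcal$, where $\Omega$ is the given probability space. Thus $W$ and $\eta$ need neither a topology nor a reconstruction.
\item \emph{The equation passes to the limit as an inequality.} Suppose that $M=\int g$ is a stochastic integral. Then $\e\sup|M-\int h|\le3\,\e\|g-h\|$, with the $L^2$ norm of integrands on the right. For an elementary integrand $h$, the integral $\int h$ is a finite sum, and a time-averaged form of this inequality survives convergence in law. Letting $h\to g$ afterwards identifies the limit.
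\end{itemize}
The c\`adl\`ag property is read off from the equation at the end. No lemma of \cite{Motyl14} is used. Apart from basic stochastic calculus, we rely on the Rellich and Prokhorov Theorems, disintegration of measures and the Lenglart inequality.

\medskip\noindent
The compactness method for stochastic Navier-Stokes equations was developed by Bensoussan \cite{Bensoussan} and Flandoli and G\c{a}tarek \cite{FG}, among others. The framework of \cite{Motyl14} grew out of \cite{BM,Motyl13}. Later treatments of jump noise pass to the limit in the stochastic integrals after an almost sure representation \cite{CWW,NTT}, or recover the Poisson random measure by a representation or reconstruction argument \cite{BKMR,HPK}.

\medskip\noindent
Constructing a weak solution on the product of the given probability space and a path space is an idea of Jacod and M\'emin \cite{JM1,JM2} and Pellaumail \cite{Pellaumail}. Jakubowski, Kamenskii and Raynaud de Fitte \cite{JKR} applied it to semilinear evolution inclusions. The closest work on fluids known to us is by Gess and Lasarzik \cite{GL}, who use adapted Young measures on a path space for equations with additive and transport Wiener noise in bounded domains. Integral topologies were used in place of the Skorokhod topology by Meyer and Zheng \cite{MZ}. Approximating the integrand in order to identify a limit is also a known device, see \cite{Bensoussan} and \cite[Lemma 2.1]{DGT}. Our contribution is to combine these ideas with the space $\zcal$ and the first-moment inequality above, which together make the energy estimate sufficient.

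\medskip\noindent
Section \ref{S:Statement} contains the assumptions and the theorem. Sections \ref{S:Basis} and \ref{S:Compactness} prepare the basis and the space $\zcal$. The theorem is proved in Section \ref{S:Existence} and illustrated in Section \ref{S:Applications}. Two appendices contain the version of the Prokhorov Theorem that we need and the estimates of the approximations.

\section{Statement of the problem}\label{S:Statement}

\noindent
The Hilbert spaces $\HH\subset L^2(\ocal;\R^{\tilde d})$ and $\VV\subset H^1(\ocal;\R^{\tilde d})$ carry norms equivalent to the inherited ones, and $\VV$ is densely and continuously embedded in $\HH$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of $\HH$, and $\langle\cdot,\cdot\rangle$ for the pairing of $\VV'$ and $\VV$, with $\VV\subset\HH\subset\VV'$. The inner product of $\VV$ is $(u,v)+(\!(u,v)\!)$. Thus $\|v\|_\VV^2=|v|^2+\|v\|^2$, where $\|v\|^2=(\!(v,v)\!)$.

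Choose bounded open sets $\ocal_R\uparrow\ocal$, $R\in\N$, with regular boundaries. Convergence in $L^2(0,T;L^2_{loc}(\ocal))$ means convergence in $L^2((0,T)\times\ocal_R)$ for each $R$.

\medskip\noindent
\textbf{Assumptions.}
\begin{description}
\item[(A.1)] $\acal:\VV\to\VV'$ is given by $\langle\acal u,v\rangle=(\!(u,v)\!)$.
\item[(B.1)] $\bcal:\VV\times\VV\to\VV'$ is bounded and bilinear. We put $\bcal(u):=\bcal(u,u)$.
\item[(B.2)] $\langle\bcal(u,v),w\rangle=-\langle\bcal(u,w),v\rangle$ for $u,v,w\in\VV$.
\item[(R.1)] $\rcal:\HH\to\VV'$ is bounded and linear, and $-\langle\rcal v,v\rangle\le C|v|^2$ on $\VV$.
\item[(C.1)] $u_0\in\HH$, $f\in L^2(0,T;\VV')$, and the stochastic basis $\mathfrak A=(\Omega,\fcal,(\fcal_t),\p)$ satisfies the usual conditions.
\item[(F.1)] $\eta$ is a time homogeneous Poisson random measure over $\mathfrak A$ on a measurable space $(Y,\ycal)$, with $\sigma$-finite intensity $\mu$. We put $\tilde\eta:=\eta-dt\otimes\mu$. The set $Y_0\in\ycal$ satisfies $\mu(Y\setminus Y_0)<\infty$.
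\item[(F.2$'$)] $F:[0,T]\times\HH\times Y\to\HH$ is measurable, and for all $t\in[0,T]$ and $u,v\in\HH$
\[
\|F(t,u;\cdot)-F(t,v;\cdot)\|_{L^2(\mu;\HH)}\le C|u-v|,\qquad
\|F(t,v;\cdot)\|^2_{L^2(\mu;\HH)}\le C(1+|v|^2).
\]
\item[(G.1)] $W$ is a cylindrical Wiener process over $\mathfrak A$ on a separable Hilbert space $Y_W$, independent of $\eta$.
\item[(G.2$'$)] $G$ is a measurable map from $[0,T]\times\VV$ to the Hilbert-Schmidt operators from $Y_W$ to $\HH$. For some $a>0$ and all $t\in[0,T]$ and $u,v\in\VV$
\[
\|G(t,u)-G(t,v)\|_{HS}\le C\|u-v\|_\VV,\qquad
2\|v\|^2-\|G(t,v)\|_{HS}^2\ge a\|v\|^2-C(1+|v|^2).
\]
\item[(L.1)] There is a dense subspace $\VV_*\subset\VV$ with the following property. Suppose that $w^j,w\in L^2(0,T;\VV)$, that $(w^j)$ is bounded in $L^2(0,T;\HH)$, and that $w^j\to w$ in $L^2(0,T;L^2_{loc}(\ocal))$. Then for every $\varphi\in\VV_*$
\begin{align*}
\langle\bcal(w^j),\varphi\rangle&\to\langle\bcal(w),\varphi\rangle&&\text{in }L^1(0,T),\\
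(F(\cdot,w^j;\cdot),\varphi)&\to(F(\cdot,w;\cdot),\varphi)&&\text{in }L^2((0,T)\times Y,dt\otimes\mu),\\
G(\cdot,w^j)^*\varphi&\to G(\cdot,w)^*\varphi&&\text{in }L^2(0,T;Y_W).
\end{align*}
\end{description}

\begin{remark}\label{R:assumptions}
The assumptions of \cite[Theorem 2.3]{Motyl14} imply ours.
\begin{itemize}
\item Conditions (A.1), (B.1), (B.2), (R.1), (C.1), (F.1) and (G.1) are the same.
\item Condition (F.2$'$) is (F.2) of \cite{Motyl14} with only the exponent $2$ retained out of $1,2,2+\gamma,4,4+2\gamma$.
\item Condition (G.2$'$) is (G.2) of \cite{Motyl14} with $a>0$ in place of $a>2-\frac2{3+\gamma}$. Measurability of $G$ follows from the continuity required in (G.3) there.
\item Condition (L.1) collects the continuity statements of (B.5), (F.3) and (G.3) of \cite{Motyl14}, restricted to bounded sequences, with $\VV_*$ as in (B.4) there.
\end{itemize}
\end{remark}

\begin{definition}\label{D:solution}
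A \textbf{martingale solution} of \eqref{E:equation} is a system $(\bar{\mathfrak A},\bar\eta,\bar W,\bar u)$ such that
\begin{itemize}
\item $\bar{\mathfrak A}$ is a stochastic basis, and $\bar\eta$, $\bar W$ satisfy (F.1), (G.1) over $\bar{\mathfrak A}$;
\item $\bar u$ is an adapted $\HH$-valued process whose paths are a.s.\ weakly c\`adl\`ag and belong to $L^2(0,T;\VV)$;
\item for all $t\in[0,T]$ and $\varphi\in\VV$, equation \eqref{E:equation} for $(\bar\eta,\bar W,\bar u)$, paired with $\varphi$, holds a.s.
\end{itemize}
Here $\bar u(s^-)$ is the weak left limit, and $\bar u(0^-):=\bar u(0)$.
\end{definition}

\begin{remark}
The definition in \cite{Motyl14} calls $\bar u$ predictable. This has to be understood up to modification. Indeed, if $F\equiv\varphi\in\VV\setminus\{0\}$ and $0<\mu(Y)<\infty$, then $(\bar u,\varphi)$ is a continuous adapted process plus a nonzero multiple of a Poisson process, so it is not predictable. For the solution constructed below, $\bar u(\cdot^-)$ is a predictable modification of $\bar u$.
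\end{remark}

\begin{theorem}\label{T:existence}
Under the above assumptions, equation \eqref{E:equation} has a martingale solution such that
\begin{equation}\label{E:estimate}
\bar\e\Bigl[\sup_{t\in[0,T]}|\bar u(t)|^2+\int_0^T\|\bar u(t)\|_\VV^2\,dt\Bigr]<\infty .
\end{equation}
It can be constructed on an extension of $\mathfrak A$, with the given $\eta$ and $W$ as the noise.
\end{theorem}

\noindent
By Remark \ref{R:assumptions}, this contains the theorem of \cite{Motyl14}.

\section{Auxiliary results from functional analysis}\label{S:Basis}

\noindent
Apply the Gram-Schmidt procedure in $\HH$ to a countable subset of $\VV_*$ that is dense in $\VV$. This gives an orthonormal basis $(e_k)\subset\VV_*$ of $\HH$ whose span is dense in $\VV$. (If $\dim\HH<\infty$, the index $k$ runs over a finite set throughout.) The only further fact needed is an inequality of Friedrichs type.

\begin{lemma}\label{L:Friedrichs}
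For every $R\in\N$ and $\eps>0$ there is $m\in\N$ such that
\[
\|v\|^2_{L^2(\ocal_R)}\le\eps\|v\|_\VV^2+m\sum_{k\le m}(v,e_k)^2,\qquad v\in\VV .
\]
\end{lemma}

\begin{proof}
Otherwise, for each $m$ the inequality fails at some $v_m$ with $\|v_m\|_{L^2(\ocal_R)}=1$. Then $(v_m)$ is bounded in $\VV$ and $(v_m,e_k)\to0$ for each $k$, so $v_m\to0$ weakly in $\VV$. The Rellich Theorem gives $v_m\to0$ in $L^2(\ocal_R)$, a contradiction.
\end{proof}

\section{Compactness and tightness results}\label{S:Compactness}

\subsection{The space of paths and energies}

\noindent
Let $\XX:=L^1(0,T)^\N$ with the product topology. We regard $w\in L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$ as the element of $\XX$ with coordinates $w_k:=(w,e_k)$, and put
\[
\ecal(w):=\esssup_{t\in(0,T)}|w(t)|^2+\int_0^T\|w(t)\|_\VV^2\,dt .
\]
For all other $w\in\XX$ we put $\ecal(w):=\infty$. Define
\[
\zcal:=\{(w,r)\in\XX\times[0,\infty):\ \ecal(w)\le r\}.
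\]

\begin{lemma}\label{L:Z}
The set $\zcal$ is closed in $\XX\times[0,\infty)$, and hence is a Polish space. If $(w^j,r^j)\to(w,r)$ in $\zcal$, then $w^j\to w$ weakly in $L^2(0,T;\VV)$ and strongly in $L^2(0,T;L^2_{loc}(\ocal))$.
\end{lemma}

\begin{proof}
Let $(w^j,r^j)\in\zcal$ converge to $(w,r)$ in $\XX\times[0,\infty)$. The sequence $(w^j)$ is bounded in $L^\infty(0,T;\HH)$ and in $L^2(0,T;\VV)$. Each of its weak-$*$, respectively weak, limit points has the coordinates $w_k$. So the whole sequence converges to $w$ in both senses, and $\ecal(w)\le\liminf\ecal(w^j)\le r$.

For each $k$, the functions $w^j_k$ are uniformly bounded and converge in $L^1(0,T)$, hence in $L^2(0,T)$. Apply Lemma \ref{L:Friedrichs} to $w^j(t)-w(t)$ and integrate in $t$. This gives $\limsup_j\|w^j-w\|^2_{L^2((0,T)\times\ocal_R)}\le4r\eps$ for every $\eps>0$.
\end{proof}

\subsection{Tightness criterion}

\noindent
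Let $\Pi_j$ be the operator on $L^1(0,T)$ that averages over each of the $2^j$ dyadic subintervals of length $2^{-j}T$.

\begin{lemma}\label{L:criterion}
A sequence of $\zcal$-valued random variables $(w_n,r_n)$ is tight if $\sup_n\e\,r_n<\infty$ and there are constants $C_k$ such that
\begin{equation}\label{E:criterion}
\e\|w_{n,k}-\Pi_jw_{n,k}\|_{L^1}\le C_k2^{-j/2},\qquad n,k,j\in\N .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in L^1(0,T)$ put $\Theta(\phi):=\|\phi\|_{L^1}+\sum_j2^{j/4}\|\phi-\Pi_j\phi\|_{L^1}$. The set $\{\Theta\le c\}$ is closed. For each $j$, it lies within distance $c2^{-j/4}$ of a bounded subset of the finite-dimensional range of $\Pi_j$. Hence it is compact.

By \eqref{E:criterion} and the bound $\|w_{n,k}\|_{L^1}\le T\sqrt{r_n}$, we have $\sup_n\e\,\Theta(w_{n,k})<\infty$. Given $\eps>0$, choose $c_0,c_1,\dots$ such that $\p(r_n>c_0)\le\eps$ and $\p(\Theta(w_{n,k})>c_k)\le2^{-k}\eps$ for all $n$ and $k\ge1$. The set $\zcal\cap\bigl(\prod_{k\ge1}\{\Theta\le c_k\}\times[0,c_0]\bigr)$ is compact and contains $(w_n,r_n)$ with probability at least $1-2\eps$.
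\end{proof}

\section{Existence of solutions}\label{S:Existence}

\subsection{Faedo-Galerkin approximation}

\noindent
We treat the two noises together. Put
\[
\KK:=Y_W\times L^2(Y,\mu),\qquad \LL:=L^2(0,T;Y_W)\times L^2((0,T)\times Y,dt\otimes\mu).
\]
An \emph{integrand} is a pair $h=(h',h'')$ of a predictable $Y_W$-valued process and a predictable real function of $(t,\omega,y)$ such that $\|h\|_\LL^2=\int_0^T\|h(s)\|^2_\KK\,ds<\infty$ a.s. Its integral
\[
I_t(h):=\int_0^t(h'(s),dW(s))_{Y_W}+\int_0^t\!\int_Yh''(s,y)\,\tilde\eta(ds,dy)
\]
is a c\`adl\`ag locally square integrable martingale with predictable quadratic variation $\int_0^t\|h(s)\|_\KK^2\,ds$. This variation is continuous, so the Lenglart inequality \cite[Proposition IV.4.7]{RY}, applied to $I(h)^2$ with exponent $\frac12$, gives
\begin{equation}\label{E:Lenglart}
\e\sup_{t\le T}|I_t(h)|\le3\,\e\|h\|_\LL .
\end{equation}

For $v\in\VV$ and $\varphi\in\HH$ define
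\begin{align*}
b(t,v)&:=f(t)-\acal v-\bcal(v)-\rcal v+\int_{Y\setminus Y_0}F(t,v;y)\,\mu(dy)\in\VV',\\
g_\varphi(t,v)&:=\bigl(G(t,v)^*\varphi,\ (F(t,v;\cdot),\varphi)\bigr)\in\KK,\qquad g_k:=g_{e_k},\\
q(t,v)&:=\|G(t,v)\|_{HS}^2+\|F(t,v;\cdot)\|^2_{L^2(\mu;\HH)} .
\end{align*}
Then $\sum_k\|g_k\|_\KK^2=q$ and $\|g_\varphi\|_\KK^2\le|\varphi|^2q$. After compensating the jumps in $Y\setminus Y_0$, equation \eqref{E:equation} paired with $\varphi\in\VV$ becomes
\begin{equation}\label{E:short}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\langle b(s,u(s)),\varphi\rangle\,ds+I_t\bigl(g_\varphi(\cdot,u)\bigr).
\end{equation}
In the last term, $u$ stands for any predictable $\VV$-valued process equal to $u$ almost everywhere on $[0,T]\times\Omega$. The choice does not affect the integral.

Let $b_n$ be $b$ with $\bcal(v)$ replaced by $\theta_n(v)^2\bcal(v)=\bcal(\theta_n(v)v)$, where $\theta_n(v):=\min\{1,n/|v|\}$. Let $b_\infty:=b$ and $\alpha(t):=1+|f(t)|_{\VV'}^2$, so that $\alpha\in L^1(0,T)$. From now on, constants $C$ do not depend on $n$. For $n\le\infty$ and $v\in\VV$ we have
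\begin{align}
|b_n(t,v)|_{\VV'}+q(t,v)&\le C\bigl(\alpha(t)+\|v\|_\VV^2\bigr),\label{E:growth}\\
2\langle b_n(t,v),v\rangle+q(t,v)+\tfrac a2\|v\|_\VV^2&\le C\bigl(\alpha(t)+|v|^2\bigr).\label{E:coercive}
\end{align}
Indeed, the integral in $b$ has $\HH$-norm at most $C(1+|v|)$, by (F.2$'$) and $\mu(Y\setminus Y_0)<\infty$. Then \eqref{E:growth} follows from (B.1) and (G.2$'$). For \eqref{E:coercive} use (G.2$'$), (R.1), the identity $\langle\bcal(v),v\rangle=0$ and the inequality $2\langle f,v\rangle\le\frac a2\|v\|_\VV^2+\frac2a|f|_{\VV'}^2$.

The approximation $u_n=\sum_{k\le n}u_{n,k}e_k$ is defined by the system
\begin{equation}\label{E:Galerkin}
u_{n,k}(t)=(u_0,e_k)+\int_0^t\langle b_n(s,u_n(s)),e_k\rangle\,ds+I_t\bigl(g_k(\cdot,u_n^-)\bigr),\qquad k\le n,
\end{equation}
where $u_n^-(s):=u_n(s^-)$.

\begin{lemma}\label{L:Galerkin}
System \eqref{E:Galerkin} has an adapted c\`adl\`ag solution. The random variables
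\[
r_n:=\sup_{t\le T}|u_n(t)|^2+\int_0^T\|u_n(t)\|_\VV^2\,dt
\]
satisfy $\sup_n\e\,r_n<\infty$.
\end{lemma}

\begin{lemma}\label{L:tight}
The sequence $z_n:=(u_n,r_n)$ is tight in $\zcal$.
\end{lemma}

\noindent
Both lemmas are proved in \ref{A:Galerkin}.

\subsection{Proof of Theorem \ref{T:existence}}

\noindent
Let $\bar\Omega:=\Omega\times\zcal$, and write $z=(w,r)$ for the second coordinate. Random variables on $\Omega$ are also regarded as random variables on $\bar\Omega$. By Lemma \ref{L:tight} and Lemma \ref{L:Prokhorov} in \ref{A:Prokhorov}, there is a probability $\bar\p$ on $\bar\Omega$ with first marginal $\p$ such that, along a subsequence,
\begin{equation}\label{E:stable}
(\xi,z_n)\to(\xi,z)\quad\text{in law, for every random vector $\xi$ on $\Omega$.}
\end{equation}
In particular, $\bar\e\,r\le\liminf\e\,r_n<\infty$.

\medskip\noindent
\textbf{Step 1. The stochastic basis.}
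Define the continuous map $\rho_t:\zcal\to\XX$ by $\rho_t(w,r):=\one_{[0,t]}w$, and let $\gcal_t:=\sigma(\rho_t)$. Complete $\bar\p$, and let $(\bar\fcal_t)$ be the usual augmentation of $(\fcal_t\otimes\gcal_t)$. This defines $\bar{\mathfrak A}$. The noise $(\bar\eta,\bar W):=(\eta,W)$ is adapted and has its original joint law. It remains to check that its increments are independent of the past.

Let $D\in\fcal_t$ and $\psi\in C_b(\XX)$, and let $D'\in\fcal$ be independent of $\fcal_t$. Since $\rho_tz_n$ is $\fcal_t$-measurable,
\[
\e\bigl[\one_{D'}\one_D\,\psi(\rho_tz_n)\bigr]=\p(D')\,\e\bigl[\one_D\,\psi(\rho_tz_n)\bigr].
\]
By \eqref{E:stable}, the same identity holds for $z$ under $\bar\p$. Hence $D'$ is independent of $\fcal_t\otimes\gcal_t$. Consequently, the increments of $W$ and of $\eta$ over $(t+\eps,t']$ are independent of $\bar\fcal_t$, and we may let $\eps\downarrow0$. Thus (F.1) and (G.1) hold over $\bar{\mathfrak A}$. We denote the corresponding integrals by $\bar I$. They satisfy \eqref{E:Lenglart}.

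\medskip\noindent
\textbf{Step 2. The coefficients as functions on $\zcal$.}
The $\VV$-valued processes $m\int_{(t-1/m)^+}^tw(s)\,ds$, $m\in\N$, are continuous. They are $(\gcal_t)$-adapted, because their coordinates are, and the functionals $(\cdot,e_k)$ generate the Borel $\sigma$-field of $\VV$. Let $v(t)$ be their limit in $\VV$ as $m\to\infty$ where it exists, and $0$ elsewhere. Then $v$ is $(\gcal_t)$-predictable. By the Lebesgue Differentiation Theorem, for every $z$ we have $v(t)=w(t)$ for a.e.\ $t$.

Fix $k\in\N$ and $\tau\in[0,T]$, and put
\[
\Gamma(z):=g_k(\cdot,v),\qquad
\Lambda(z):=\int_0^\tau\Bigl[w_k(t)-(u_0,e_k)-\int_0^t\langle b(s,w(s)),e_k\rangle\,ds\Bigr]dt .
\]
The maps $\Gamma:\zcal\to\LL$ and $\Lambda:\zcal\to\R$ are continuous, by Lemma \ref{L:Z}. Indeed, weak convergence in $L^2(0,T;\VV)$ handles the linear terms, and (L.1) handles $\bcal$, $F$ and $G$. For the term of $b$ containing $F$ we also use $\mu(Y\setminus Y_0)<\infty$. Moreover, \eqref{E:growth} gives
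\begin{equation}\label{E:Gamma}
\|\Gamma(z)\|_\LL^2\le C(1+r).
\end{equation}

\medskip\noindent
\textbf{Step 3. Identification of the limit.}
Put $J(h):=\int_0^\tau I_t(h)\,dt$ and $\bar J(h):=\int_0^\tau\bar I_t(h)\,dt$. We claim that
\begin{equation}\label{E:claim}
\Lambda(z)=\bar J(\Gamma(z))\qquad\bar\p\text{-a.s.}
\end{equation}
Call $h:\zcal\to\LL$ \emph{elementary} if
\[
h(z)=\sum_{i=1}^m\psi_i(\rho_{s_i}z)\,\ell_i,\qquad\psi_i\in C_b(\XX),
\]
where each $\ell_i$ is either $\one_{(s_i,t_i]}(\chi,0)$ with $\chi\in Y_W$, or $\one_{(s_i,t_i]}(0,\one_A)$ with $\mu(A)<\infty$. Such an $h$ is bounded and continuous, and $h(z_n)$ and $h(z)$ are integrands over $\mathfrak A$ and $\bar{\mathfrak A}$, respectively.

The integral of $\ell_i$ is an increment of the noise. Therefore $\xi_i:=J(\ell_i)=\bar J(\ell_i)$ is a random variable on $\Omega$. With $\xi=(\xi_1,\dots,\xi_m)$ and the continuous function $\Psi(\xi,z):=\Lambda(z)-\sum_i\psi_i(\rho_{s_i}z)\,\xi_i$, we have
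\[
\Psi(\xi,z_n)=\Lambda(z_n)-J(h(z_n)),\qquad\Psi(\xi,z)=\Lambda(z)-\bar J(h(z)).
\]
Let $n\ge k$. On the event $\{r_n\le n^2\}$ the cut-off in $b_n$ is inactive, so \eqref{E:Galerkin} gives $\Lambda(z_n)=J(g_k(\cdot,u_n^-))$. Also, $g_k(\cdot,u_n^-)=\Gamma(z_n)$ as elements of $\LL$. Hence \eqref{E:Lenglart} yields
\[
\e\bigl[|\Psi(\xi,z_n)|\wedge1\bigr]\le\p(r_n>n^2)+3T\,\e\|\Gamma(z_n)-h(z_n)\|_\LL .
\]
Let $n\to\infty$. The left-hand side converges by \eqref{E:stable}, and $\p(r_n>n^2)\to0$. The norm on the right is a continuous function of $z_n$. By \eqref{E:Gamma} it is bounded in $L^2(\p)$, hence uniformly integrable. Thus
\[
\bar\e\bigl[|\Lambda(z)-\bar J(h(z))|\wedge1\bigr]\le3T\,\bar\e\|\Gamma(z)-h(z)\|_\LL .
\]
A second application of \eqref{E:Lenglart}, now over $\bar{\mathfrak A}$, gives
\begin{equation}\label{E:key}
\bar\e\bigl[|\Lambda(z)-\bar J(\Gamma(z))|\wedge1\bigr]\le6T\,\bar\e\|\Gamma(z)-h(z)\|_\LL .
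\end{equation}

The integrand $\Gamma$ is $(\gcal_t)$-predictable, and $\bar\e\|\Gamma\|_\LL^2<\infty$. As in the construction of the stochastic integral, it is therefore a limit in $L^2(\bar\p;\LL)$ of sums $\sum_i\one_{D_i}\ell_i$ with $D_i\in\gcal_{s_i}$. Each $\one_{D_i}$ is a limit in $L^2(\bar\p)$ of functions $\psi(\rho_{s_i}z)$ with $\psi\in C_b(\XX)$, because $\XX$ is metrizable. So the right-hand side of \eqref{E:key} can be made arbitrarily small. This proves \eqref{E:claim}.

\medskip\noindent
\textbf{Step 4. Regularity of the paths.}
Consider the adapted c\`adl\`ag processes
\[
S_k(t):=(u_0,e_k)+\int_0^t\langle b(s,v(s)),e_k\rangle\,ds+\bar I_t\bigl(g_k(\cdot,v)\bigr).
\]
By the isometry for stochastic integrals, $S_k$ a.s.\ has no jump at any given time. Identity \eqref{E:claim} says that $\int_0^\tau w_k\,dt=\int_0^\tau S_k\,dt$ a.s., and we use it for all $k$ and all rational $\tau$. Outside one null set it follows that, for every $k$, $S_k=w_k$ a.e.\ on $(0,T)$ and $S_k$ is continuous at $T$. Then
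\[
\sum_{k\le m}S_k(t)^2\le\esssup_{s\in(0,T)}|w(s)|^2,\qquad m\in\N .
\]
This holds first for a.e.\ $t$, then for all $t<T$ by right continuity, and finally for $t=T$.

Put $\bar u(t):=\sum_kS_k(t)e_k$, and $\bar u:=0$ on the null set. This is an adapted $\HH$-valued process. Its paths are bounded and have c\`adl\`ag coordinates, so they are weakly c\`adl\`ag. The process $\bar u(\cdot^-)$ has left-continuous adapted coordinates, so it is a predictable modification of $\bar u$. Almost surely, $\bar u(t)=\bar u(t^-)=v(t)=w(t)$ for a.e.\ $t$. Hence
\[
\sup_{t\le T}|\bar u(t)|^2+\int_0^T\|\bar u(t)\|_\VV^2\,dt\le\ecal(w)\le r,
\]
which proves \eqref{E:estimate}.

By construction, $\bar u$ satisfies \eqref{E:short} for $\varphi=e_k$. By \eqref{E:growth}, \eqref{E:Lenglart} and \eqref{E:estimate}, each term of \eqref{E:short} is a bounded linear map of $\varphi\in\VV$ into $L^1(\bar\p)$. The span of $(e_k)$ is dense in $\VV$, so \eqref{E:short} holds for all $\varphi\in\VV$. Thus $(\bar{\mathfrak A},\bar\eta,\bar W,\bar u)$ is a martingale solution. \qed

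\section{Applications}\label{S:Applications}

\noindent
The results on the Navier-Stokes, magneto-hydrodynamic and Boussinesq equations in \cite[Section 6]{Motyl14} use the abstract theorem only through its statement, so Theorem \ref{T:existence} can take its place. The following example shows what the weaker assumptions add.

Let $\VV_*$ consist of the smooth divergence-free fields with compact support in $\ocal$, and let $\HH$ and $\VV$ be its closures in $L^2$ and $H^1$. Put $(\!(u,v)\!):=(\nabla u,\nabla v)_{L^2}$, $\rcal:=0$ and $\langle\bcal(u,v),\varphi\rangle:=\int_\ocal(u\cdot\nabla v)\cdot\varphi\,dx$. With $P$ the orthogonal projection of $L^2$ onto $\HH$, and $Y_W=\R^d$, take
\[
G(u)\chi:=\sigma P(\chi\cdot\nabla)u,\qquad F(u;y):=c(y)u .
\]

\begin{cor}
Assume (C.1), (F.1) and (G.1). If $\sigma^2<2$ and $c\in L^2(\mu)$, then the Navier-Stokes equations with this noise have a martingale solution satisfying \eqref{E:estimate}.
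\end{cor}

\begin{proof}
Conditions (B.1) and (B.2) follow from the embedding $H_0^1\subset L^4$ and integration by parts. Condition (F.2$'$) is immediate, and (G.2$'$) holds with $a=2-\sigma^2$. For $\varphi\in\VV_*$,
\[
\langle\bcal(u),\varphi\rangle=-\int_\ocal(u\cdot\nabla\varphi)\cdot u\,dx,\qquad
G(u)^*\varphi=-\sigma\bigl((u,\partial_i\varphi)_{L^2}\bigr)_{i\le d},
\]
and $(F(u;y),\varphi)=c(y)(u,\varphi)$. These expressions involve only the restriction of $u$ to a set $\ocal_R$ containing the support of $\varphi$, so (L.1) holds.
\end{proof}

\noindent
For comparison, \cite{Motyl14} requires $a>4/3$ and, for this $F$, that $c\in L^1(\mu)\cap L^{4+2\gamma}(\mu)$.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{A version of the Prokhorov Theorem}\label{A:Prokhorov}

\noindent
The following lemma is the classical compactness theorem for stable convergence \cite{JM2}. We include a proof.

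\begin{lemma}\label{L:Prokhorov}
Let $(z_n)$ be a tight sequence of random variables on a probability space $(\Omega,\fcal,\p)$, with values in a Polish space $\zcal$. Then there are a subsequence and a probability $\bar\p$ on $\Omega\times\zcal$, with first marginal $\p$, for which \eqref{E:stable} holds. Here $z$ is the second coordinate.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\zeta:=(z_1,z_2,\dots)$ on the Polish space $\zcal^\N$. The pairs $(\zeta,z_n)$ are tight, so a subsequence converges in law. The limit has first marginal $\nu$, and so disintegrates as $\nu(d\zeta)\,\pi(\zeta,dz)$. Put $\bar\p(d\omega,dz):=\p(d\omega)\,\pi(\zeta(\omega),dz)$. We claim that
\begin{equation}\label{E:product}
\e[\beta\,\psi(z_n)]\to\bar\e[\beta\,\psi(z)],\qquad\beta\in L^\infty(\Omega),\quad\psi\in C_b(\zcal).
\end{equation}
Neither side changes if $\beta$ is replaced by $\e[\beta\,|\,\zeta]=\hat\beta(\zeta)$. If $\hat\beta$ is bounded and continuous, then \eqref{E:product} holds by construction. Such functions are dense in $L^1(\nu)$, and both sides are Lipschitz in $\hat\beta\in L^1(\nu)$ with constant $\sup|\psi|$. This proves \eqref{E:product}.

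Finally, for a random vector $\xi$ the pairs $(\xi,z_n)$ are tight. By \eqref{E:product} with $\beta=\phi(\xi)$, $\phi$ bounded and continuous, every limit point of their laws is the law of $(\xi,z)$.
\end{proof}

\begin{remark}
The convergence in \eqref{E:stable} cannot be made almost sure while $\xi$ is kept fixed. For example, let $\xi$ be uniform on $[0,1]$ and let $z_n$ be its $n$th binary digit. Copies of $(\xi,z_n)$ with a common first component again have independent digits as second components, and no subsequence of these converges a.s. Thus the representation theorem in \cite[Appendix C]{Motyl14} is not valid in the generality stated there, see also \cite{OS}.
\end{remark}

\section{Proofs of Lemmas \ref{L:Galerkin} and \ref{L:tight}}\label{A:Galerkin}

\begin{proof}[Proof of Lemma \ref{L:Galerkin}]
The map $v\mapsto\theta_n(v)v$ is the projection onto a ball of $\HH$. So on the span of $e_1,\dots,e_n$ the coefficients of \eqref{E:Galerkin} are globally Lipschitz, uniformly in $t$. Their values at $v=0$ are square integrable in $t$. By the Schwarz and Doob inequalities, the usual Picard iteration converges to an adapted c\`adl\`ag solution with $\e X_n<\infty$, where $X_n:=\sup_{t\le T}|u_n(t)|^2$. Put $q_n(s):=q(s,u_n(s))$. Since all norms on the span are equivalent, $\e\int_0^Tq_n\,ds<\infty$.

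The It\^o formula gives
\begin{equation}\label{E:Ito}
|u_n(t)|^2=|u_n(0)|^2+2\int_0^t\langle b_n(s,u_n(s)),u_n(s)\rangle\,ds+Q_n(t)+M_n(t).
\end{equation}
Here $M_n:=2I\bigl(g_{u_n^-}(\cdot,u_n^-)\bigr)$, and $Q_n$ is the sum of the quadratic variations of the $n$ martingales in \eqref{E:Galerkin}. Thus $Q_n$ is increasing and $\e Q_n(t)\le\e\int_0^tq_n\,ds$. By \eqref{E:Lenglart},
\begin{equation}\label{E:M}
\e\sup_{t\le T}|M_n(t)|\le6\,\e\Bigl(X_n\int_0^Tq_n\,ds\Bigr)^{1/2}\le\frac12\,\e X_n+18\,\e\int_0^Tq_n\,ds<\infty .
\end{equation}
In particular, $M_n$ is a martingale. Taking expectations in \eqref{E:Ito} and using \eqref{E:coercive}, we get
\[
\e|u_n(t)|^2+\frac a2\,\e\int_0^t\|u_n(s)\|_\VV^2\,ds\le|u_0|^2+C\int_0^t\bigl(\alpha(s)+\e|u_n(s)|^2\bigr)\,ds .
\]
The Gronwall Lemma gives $\e\int_0^T\|u_n\|_\VV^2\,ds\le C$. By \eqref{E:growth}, it follows that
\begin{equation}\label{E:coefficients}
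\e\int_0^T\bigl(|b_n(s,u_n(s))|_{\VV'}+q_n(s)\bigr)\,ds\le C .
\end{equation}
Now take the supremum over $t$ in \eqref{E:Ito}, and then the expectation. By \eqref{E:coercive}, \eqref{E:M} and \eqref{E:coefficients}, we obtain $\e X_n\le C+\frac12\e X_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tight}]
Since $\ecal(u_n)\le r_n$, the variable $z_n$ takes values in $\zcal$. By Lemmas \ref{L:criterion} and \ref{L:Galerkin}, only \eqref{E:criterion} has to be checked. We may assume $k\le n$, as otherwise $u_{n,k}=0$.

For a dyadic interval $\Delta=(s,s+2^{-j}T]$, let $o_\Delta:=\sup_{t\in\Delta}|u_{n,k}(t)-u_{n,k}(s)|$. By \eqref{E:Galerkin} and \eqref{E:Lenglart},
\[
\e\,o_\Delta\le\|e_k\|_\VV\,\e\int_\Delta|b_n(t,u_n(t))|_{\VV'}\,dt+3\Bigl(\e\int_\Delta q_n\,dt\Bigr)^{1/2}.
\]
Sum over the $2^j$ intervals. The Schwarz inequality and \eqref{E:coefficients} give $\sum_\Delta\e\,o_\Delta\le C_k2^{j/2}$. On $\Delta$ we have $|u_{n,k}-\Pi_ju_{n,k}|\le2o_\Delta$. Therefore
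\[
\e\|u_{n,k}-\Pi_ju_{n,k}\|_{L^1}\le2^{1-j}T\sum_\Delta\e\,o_\Delta\le2TC_k2^{-j/2}.\qedhere
\]
\end{proof}

\end{document}
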